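# When is the photon paramagnetic?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sign of the photon magnetic moment $\mu_\gamma=-\partial\omega/\partial B$ from the full one-loop dispersion equations, without expanding in the field, the frequency or the departure from the light cone. The results hold for every direction not parallel to the field, and for all fields and momenta up to a fixed fraction of the Landau scale. The mode polarized in the plane of $\mathbf k$ and $\mathbf B$ is proved to be paramagnetic in its whole region of transparency. The orthogonal mode is proved to be paramagnetic for $\omega^2-k_\parallel^2\le 4m^2$. That mode stays transparent at higher energies, and for $k_\perp>2m$ its moment changes sign exactly once as the field grows, from diamagnetic to paramagnetic. We bound the reversal field on both sides and find its asymptotic form.

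## I. Introduction

Magnetar polarimetry and laboratory searches for vacuum birefringence have renewed interest in light propagation in strong magnetic fields. Virtual pairs make the frequency of a photon of given momentum depend on the field, so the photon has a magnetic moment $\mu_\gamma=-\partial\omega/\partial B$. Pérez Rojas and Rodríguez Querts [1] stated that $\mu_\gamma>0$ everywhere below the first pair threshold, $\omega^2-k_\parallel^2=4m^2$. They derived this for weak fields at low frequency and, for one mode, near the threshold. Between these limits they computed numerically for $B<B_c=m^2/e$.

Later work covered further regimes. Reference [2] reached supercritical fields with numerical curves and a truncated expansion in $k^2$, and Ref. [3] treated asymptotically large fields. In the low-frequency Heisenberg–Euler approximation, Mielniczuk *et al.* [4] proved positivity for one mode to first order in $\alpha$. Abbassi, Chishtie and Valluri [5] checked it numerically for the unexpanded low-frequency index up to $30B_c$. Near excited Landau thresholds, diamagnetic terms were found in a resonance approximation [6], and a negative peak for the third mode is mentioned in [1]. We know of no proof at general frequency, and of no determination of where paramagnetism ends.

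We supply both. Section II recalls the dispersion equations and shows that each has a unique solution below its threshold. Section III proves the paramagnetism statement of [1] for all fields short of the Landau scale. It then shows that the third mode has a single sign reversal above $2m$ and locates it. Section IV discusses the scope of the results. The inequalities used in the proofs are derived in the Appendix.

## II. Some basic results

Let $\mathbf B$ be constant and uniform, and put

$$x=\frac{\omega^2-k_\parallel^2}{m^2},\qquad y=\frac{k_\perp^2}{m^2}>0,\qquad b=\frac{B}{B_c}>0,\qquad a=\frac{\alpha}{3\pi}.$$

For $0<p<1$, $q=1-p$ and $t>0$, define

$$\tau=pqt,\qquad M=\frac{\sinh pt\,\sinh qt}{\sinh t},\qquad \lambda=t-x\tau+yM,\qquad \sigma=\frac\lambda b,$$

$$w_1=\frac{q\sinh 2pt+p\sinh 2qt}{\sinh^2t},\qquad w_2=4pq\coth t,\qquad w_3=\frac{4M}{\sinh^2t}.$$

We write $\langle f\rangle=\frac32\int_0^1dp\int_0^\infty dt\,f$ and note that $\frac32\int_0^14pq\,dp=1$. A prime denotes $\partial_t$. A dot denotes $b\,\partial_b$ at fixed $x$ and $y$.

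The renormalized one-loop eigenvalues of the polarization operator [7, 8] are, in units of $m^2$,

$$\kappa_1=(x-y)J_1,\qquad \kappa_2=xJ_2-yJ_1,\qquad \kappa_3=xJ_1-yJ_3,$$

$$J_j=a\left\langle w_je^{-\sigma}-\frac{4pq}{t}e^{-t/b}\right\rangle.\tag{1}$$

These are Eqs. (3)–(5) of [3] with $\eta=p-q$; see also [9]. Equation (1) is our only physical input.

The dispersion equations are $y-x=\kappa_i$. For $k_\perp\ne0$ the propagating modes are $i=2$, with electric vector in the plane of $\mathbf k$ and $\mathbf B$, and $i=3$, with electric vector orthogonal to it. Set

$$u_2=w_2-w_1,\qquad u_3=w_1-w_3,\qquad D_i=a\langle u_ie^{-\sigma}\rangle .$$

The equations become $F_i=0$, with

$$F_2=xD_2-(y-x)(1+J_1),\qquad F_3=xD_3-(y-x)(1+J_3).\tag{2}$$

For small $x,y,b$ one recovers the known values $D_2\simeq7\alpha b^2/45\pi$ and $D_3\simeq4\alpha b^2/45\pi$ [10].

The third mode does not couple to a pair with both particles in the lowest Landau level, so the two thresholds differ [8]:

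$$X_2=4,\qquad X_3=\left(1+\sqrt{1+2b}\right)^2\le4(1+b).\tag{3}$$

By the region of transparency of mode $i$ we mean $0\le x<X_i$. There $F_i$ is real and smooth, and $F_i\to+\infty$ as $x\to X_i$ (Appendix A).

At exponentially large fields the one-loop equations develop ghost solutions [11], so some restriction is needed. We call $(y,b)$ *admissible* if

$$Z\equiv1-a\ln(1+3b+y/4)\ge30a,\tag{4}$$

and we assume this throughout. It says that $1+3b+y/4\le e^{3\pi/\alpha-30}$, a number larger than $10^{547}$. It also implies $a\le1/30$.

The following estimates are proved in Appendix B.

**Lemma.** *For $0\le x<X_3$,*

$$D_3>0,\qquad 1+J_1>1+J_3\ge Z,\qquad y\,\partial_xJ_3\le3a,\tag{5}$$

$$-\dot J_3\le11a,\qquad -\dot D_3\ge D_3\ln(D_3/a).\tag{6}$$

*For $0\le x\le4$,*

$$y\,\partial_xJ_1\le8a,\qquad \dot J_3\le0,\qquad 0<\dot D_3\le a/2.\tag{7}$$

*For $0\le x<4$,*

$$\dot D_2\ge D_2>0.\tag{8}$$

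We first show that the magnetic moment is well defined.

**Proposition.** *Each equation $F_i=0$ has exactly one root $x_i(y,b)$ in $[0,X_i)$. The root satisfies $0<x_i<y$, is smooth in $(y,b)$, and increases with $y$.*

*Proof.* The kernels $w_j$ and $u_i$ are positive (Appendix A), so $J_j$ and $D_i$ increase with $x$. Hence

$$\partial_xF_2=1+J_1+D_2+x\partial_xD_2-(y-x)\partial_xJ_1\ge Z-8a>0,$$

and likewise $\partial_xF_3\ge Z-3a>0$. Since $F_i<0$ at $x=0$ and $F_i\to+\infty$ at the threshold, there is exactly one root, and it is simple. It lies below $y$ because $F_i>0$ for $x\ge y$.

Since $0<M\le\tau$, we have $0<-\partial_yJ_j\le\partial_xJ_j$ and $\partial_yD_i<0$. The same bounds then give $-\partial_yF_i\ge Z-8a>0$. The implicit function theorem completes the proof. ∎

## III. Photon anomalous magnetic moment

Differentiating $F_i=0$ at fixed $\mathbf k$, as in [1], gives

$$\mu_\gamma^{(i)}=\frac{m^2}{2\omega B}\,\frac{\dot F_i}{\partial_xF_i}\bigg|_{x=x_i}.\tag{9}$$

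The denominator is positive, so $\mu_\gamma^{(i)}$ has the sign of $\dot F_i$ on the dispersion curve. This sign does not depend on $k_\parallel$.

### A. Below the first pair threshold

**Theorem 1.** *For all admissible $(y,b)$ we have $\mu_\gamma^{(2)}>0$. We also have $\mu_\gamma^{(3)}>0$ whenever $x_3\le4$, and in particular whenever $k_\perp\le2m$.*

*Proof.* For the third mode, (7) and $0<x<y$ give

$$\dot F_3=x\dot D_3-(y-x)\dot J_3>0.$$

For the second mode, (7) gives $\dot J_1=\dot J_3+\dot D_3\le a/2$. We use (8) and then the dispersion equation $xD_2=(y-x)(1+J_1)$:

$$\dot F_2\ge xD_2-\frac a2(y-x)=(y-x)\left(1+J_1-\frac a2\right)>0.\qquad∎$$

The proof does not require $y-x$ to be small. It therefore includes the flat part of the dispersion curve of the second mode, where $k_\perp\gg2m$ and $x$ is close to 4.

### B. The third mode above the first pair threshold

On the dispersion curve of the third mode put

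$$\epsilon=\frac{y-x}{x},\qquad \rho=1+J_3,\qquad \epsilon_0=\frac aZ\,e^{11a/Z}.$$

For propagation across the field, $\epsilon=n^2-1$, where $n$ is the refractive index. Equation (2) gives

$$D_3=\epsilon\rho,\qquad \dot F_3=x\,(\dot D_3-\epsilon\dot J_3).\tag{10}$$

**Theorem 2.**

*(i) If $\epsilon>\epsilon_0$, then $\mu_\gamma^{(3)}<0$. This holds in particular if $y\ge(1+\epsilon_0)X_3$.*

*(ii) If $y\ge4$ and $b\ge10y/a$, then $\mu_\gamma^{(3)}>0$.*

*(iii) Let $y>4$, with $(y,10y/a)$ admissible. There is a field $b_*(y)\in(0,10y/a)$ such that $\mu_\gamma^{(3)}<0$ for $0<b<b_*$ and $\mu_\gamma^{(3)}>0$ for all admissible $b>b_*$.*

*Proof of (i).* By (6) and (10),

$$\dot F_3\le-x\epsilon\left[\rho\ln(\epsilon\rho/a)-11a\right].$$

Since $\rho\ge Z$, the bracket is positive for $\epsilon>\epsilon_0$. The second statement follows from $x_3<X_3$.

*Proof of (ii).* Put $\delta=y/b$. Whenever $4\le y\le b$ and $0\le x<y$,

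$$-\delta\tau\le\sigma\le\delta t/2.\tag{11}$$

Appendix B shows that (11) implies

$$\dot D_3\ge-4a\delta,\qquad -\dot J_3\ge a(1-\delta),\qquad \rho\le1+a(12-\ln b).\tag{12}$$

In the present case $\delta\le a/10\le1/300$ and $\rho\le1.4$. By (A5), the range $t\le30$ carries at least $0.95$ of the total weight $\langle u_3\rangle=1$. Hence $D_3\ge0.95\,e^{-0.05}a>0.9a$, and (10) gives

$$\frac{\dot F_3}{x}\ge-0.4a^2+\frac{0.9}{1.4}\cdot\frac{299}{300}\,a^2>0.$$

*Proof of (iii).* We show that every stationary point of $b\mapsto x_3(y,b)$ is a strict local maximum. At such a point, (i) and (4) give $\epsilon\le e^{11/30}/30<1/16$. Also, with $\beta=1/b$,

$$\frac{d^2x_3}{d\beta^2}=-\frac{\partial_\beta^2F_3}{\partial_xF_3},\qquad 
\beta^2\partial_\beta^2F_3=ax\epsilon\left[1-\left\langle\left(w_3-\frac{u_3}{\epsilon}\right)\sigma^2e^{-\sigma}\right\rangle\right].$$

The term 1 in the bracket comes from the subtraction in (1).

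Let $t_0^2=8\epsilon<1/2$. By (A3), $w_3-u_3/\epsilon\le w_3(1-t^2/t_0^2)$, and by (A2), $w_3\le4pq/t$. The bracket is therefore positive if, for every $p$,

$$I=\int_0^{t_0}\frac{dt}{t}\left(1-\frac{t^2}{t_0^2}\right)\sigma^2e^{-\sigma}<1.$$

Suppose first that $b\ge1$. From $t(1-x/4)\le\lambda\le t(1+\epsilon x/4)$ and (3) we get $-t\le\sigma\le(1+2\epsilon)t$. Thus $I\le(9/8)^2e^{t_0}t_0^2/4<1$.

Suppose next that $b\le1$, so that $x\le8$ and $y<9$. For $t\le t_0$, (A1) gives

$$\frac\lambda t\ge1-x\left(pq-\frac Mt\right)\ge1-\frac{xt^2}{12}\ge\frac23,$$

$$\frac\lambda t-\lambda'=y\left(\frac Mt-M'\right)\le\frac{yt^2}{12}\le\frac{t^2}{t_0^2}\,\frac\lambda t.$$

Hence $\sigma>0$ and $(1-t^2/t_0^2)\,\sigma/t\le\sigma'$. It follows that $I\le\int_0^{\sigma(t_0)}\sigma e^{-\sigma}d\sigma<1$.

Two strict local maxima would have a local minimum between them. So $\mu_\gamma^{(3)}$ has at most one zero in $b$, and at that zero it passes from negative to positive values. By (ii) it is positive at $b=10y/a$. It remains to find a field at which it is negative.

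At $x=4$ we have $\lambda>0$, so $D_3(4,y,b)\to0$ as $b\to0$ by dominated convergence. Then

$$F_3(4,y,b)\le4D_3-(y-4)Z<0$$

for small $b$, which means $x_3>4$. But $x_3<X_3$, and $X_3\to4$ as $b\to0$. Therefore $x_3$ increases with $b$ somewhere, and there $\mu_\gamma^{(3)}<0$. ∎

For the physical $\alpha$ and $b,y\le10^{10}$, we have $\epsilon_0<8\times10^{-4}$. For example, at $B=B_c$ the third mode is paramagnetic for $k_\perp\le2m$ and diamagnetic at $k_\perp=2.74\,m$.

### C. The reversal field at large transverse momentum

Define

$$c=\frac{15\,\zeta(3)}{8\pi^2}-\frac1{12}\simeq0.145,\qquad \Phi(b)=\ln\frac b\pi+\frac{2ab}{3(1-a\ln b)}.$$

**Theorem 3.** *Let $a\to0$ and $y\to\infty$ in any manner with $a\ln(y/a)\le1/3$. Then $\Phi(b_*)/y\to c$. If $a\to0$ first and $y\to\infty$ afterwards, then*

$$b_*\sim\pi\exp\left(c\,k_\perp^2/m^2\right).\tag{13}$$

*Proof.* Appendix C shows that on the dispersion curve, for $4\le y\le b$ and $Z\ge1/2$,

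$$\frac{2b}{3ax}\dot F_3=\Phi(b)-cy+O\big(r\,(y+\ln b+ab)\big),\qquad r=a+\delta(1-\ln\delta),\tag{14}$$

with an absolute implied constant. In the stated limit, $Z\ge1/2$ for all $b\le10y/a$, and $\Phi$ increases on that range.

Fix $0<\nu<1/2$, and define $b_\pm<10y/a$ by $\Phi(b_\pm)=(1\pm\nu)cy$. One of the two terms of $\Phi(b_\pm)$ is at least $cy/4$. Hence $b_\pm$ exceeds either $e^{cy/4}$ or a constant times $y/a$, and $\delta\to0$ in both cases. The remainder in (14) is then $o(y)$. So $\dot F_3$ is negative at $b_-$ and positive at $b_+$, and Theorem 2 gives $b_-<b_*<b_+$.

For (13), take $b=K\pi e^{cy}$ with $K>0$ fixed. In the iterated limit the right side of (14) tends to $\ln K$, which changes sign at $K=1$. ∎

In these limits $x_3/X_3\to0$ at the reversal. The diamagnetic region thus extends far below the resonance at $X_3$, into a range that a threshold approximation does not describe.

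## IV. Conclusions and discussion

Within the one-loop dispersion equations, the sign of the photon magnetic moment follows a simple pattern. Below $\omega^2-k_\parallel^2=4m^2$ both modes are paramagnetic, as stated in [1], for every admissible field and momentum. The third mode cannot create pairs until $\omega^2-k_\parallel^2=(m+\sqrt{m^2+2eB})^2$. For $k_\perp>2m$ its frequency rises with the field to a single maximum and then falls. Transparency alone therefore does not imply paramagnetism.

The criterion in Theorem 2(i) has a direct interpretation. At low frequency and to first order in $\alpha$, the quantity $n^2-1$ of the third mode saturates at $\alpha/3\pi$ in a strong field [12]. An index that exceeds this value, by the small margin contained in $\epsilon_0$, must decrease as the field grows.

All statements concern the polarization operator (1). It omits positronium poles, radiative shifts of the Landau levels and photon splitting. The first two matter close to the thresholds, and the last gives the third mode a finite lifetime [10]. In Theorem 3, the second term of $\Phi$ arises from solving the dispersion equation self-consistently. It contributes to $\omega$ at order $\alpha^2$, so two-loop corrections may modify it. The reversal itself is already present at first order in $\alpha$, as (13) shows.

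## Appendix

### A. The kernels

We have $1/M=\coth pt+\coth qt$. Hence $M\le1/2$, and $M/t$ decreases in $t$ from the value $pq$. Differentiation gives

$$M'=\frac{p\sinh^2qt+q\sinh^2pt}{\sinh^2t}.$$

Using $\sinh s\ge s$ and $s\coth s\le1+s$, we obtain

$$pq\left(1-\frac{t^2}3\right)\le\frac{pq\,t^2}{\sinh^2t}\le M'\le\frac Mt\le pq,\qquad \frac\tau M\le1+2\tau.\tag{A1}$$

The first inequality follows by comparing the Taylor coefficients of $\sinh^2t/t^2$ and $(1-t^2/3)^{-1}$. Since $pq\,t^2/\sinh t\le M\le pqt$ and $\sinh t\le te^t$,

$$4pq\,e^{-3t}\le tw_3\le\frac{4pq\,t^2}{\sinh^2t}\le4M'\le4pq.\tag{A2}$$

Convexity gives $\sinh pt\le p\sinh t$, and similarly for $q$. Therefore

$$\frac{w_1}{w_3}=\frac12\left(\frac{q\sinh t}{\sinh qt}\cosh pt+\frac{p\sinh t}{\sinh pt}\cosh qt\right)\ge\cosh\frac t2,$$

and so

$$u_3\ge\frac{t^2}{8}\,w_3>0.\tag{A3}$$

Next,

$$u_2=q\,g_p+p\,g_q,\qquad g_p=\frac{p\sinh2t-\sinh2pt}{\sinh^2t}.\tag{A4}$$

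The numerator and denominator of $g_p$ vanish at $t=0$. The ratio of their derivatives is $4p/[\coth((1+p)t)+\coth((1-p)t)]$, which is positive and increasing. By the monotone form of l'Hôpital's rule, $u_2$ is positive and increasing in $t$.

Integration over $p$ gives

$$\int_0^1u_3\,dp=G'(t),\qquad G=\frac1{\sinh^2t}-\frac{\coth t}{t}.$$

Here $G(0)=-2/3$, $G(\infty)=0$ and $G\ge-1/t$. Thus

$$\langle u_3\rangle=1,\qquad \langle u_3\,\mathbf 1_{t>T}\rangle\le\frac3{2T}.\tag{A5}$$

We also have

$$\frac{\sinh2pt}{\sinh^2t}=2e^{-2qt}\,\frac{1-e^{-4pt}}{(1-e^{-2t})^2}\le2e^{-2qt}\coth t\le2e^{-2qt}\left(1+\frac1t\right).\tag{A6}$$

With $u_3\le w_1$ and the symmetry $p\leftrightarrow q$, this yields

$$\langle u_3\tau e^\tau\rangle\le6\int_0^1dp\,pq^2\int_0^\infty(1+t)e^{-qt}dt=4,\tag{A7}$$

$$\int_0^1u_3\,\tau^ke^\tau\,dp=O\big((1+t)^{-2}\big)\qquad(k=1,2).\tag{A8}$$

Finally we consider convergence. The integrands in (1) are regular at $t=0$. For $t\ge1$ the factor $e^{-yM/b}$ lies between two positive constants.

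- The term $w_2e^{-\sigma}$ decays at the rate $(1-xpq)/b$, which is positive for all $p$ exactly when $x<4$.
- By (A6), the two parts of $w_1e^{-\sigma}$ decay at the rate $(1+2bq-xpq)/b$ and its mirror image. These are positive for all $p$ exactly when $x<\min_p(1+2bq)/pq=X_3$.
- The term $w_3e^{-\sigma}$ is $O(e^{-t})$ up to and including $x=X_3$, by (3).

Below the thresholds we may therefore differentiate under the integral sign. At each threshold the relevant rate acquires a double zero at an interior value of $p$, so the integral of its reciprocal diverges. Hence $J_2\to+\infty$ as $x\to4$ with $J_1$ bounded, and $J_1\to+\infty$ as $x\to X_3$ with $J_3$ bounded. In both cases $F_i\to+\infty$.

### B. Proof of the Lemma and of (12)

We differentiate in $b$ at fixed $t$, as was done at zero frequency in [4]:

$$\dot D_3=a\langle u_3\,\sigma e^{-\sigma}\rangle,\qquad \dot J_3=a\langle w_3\,\sigma e^{-\sigma}\rangle-a.\tag{B1}$$

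We will use $se^{-s}\le1/2$ and the standard integrals

$$\int_0^\infty\frac{t(e^t-1)}{\sinh^2t}dt=\frac{\pi^2}4+2\ln2<4,\qquad \int_0^\infty\frac{t^2\,dt}{\sinh^2t}=\frac{\pi^2}{6},$$

$$\int_0^\infty\frac{t^2e^t}{\sinh^2t}dt=\frac{\pi^2+7\zeta(3)}2<10.$$

*Proof of (5).* Positivity of $D_3=J_1-J_3$ follows from (A3). From $\lambda\le t(1+y/4)$ and (A2),

$$J_3\ge a\int_0^\infty\frac{dt}t\left[e^{-t(1+3b+y/4)/b}-e^{-t/b}\right]=Z-1.$$

By (3), $\sigma\ge-t+yM/b$. Hence

$$y\,\partial_xJ_3\le a\left\langle pq\,tw_3\,\frac yb\,e^{-yM/b}\,\big[1+(e^t-1)\big]\right\rangle.$$

The first term is at most $a$, because $tw_3\le4M'$. In the second we insert $tw_3=4tM/\sinh^2t$ and use $(yM/b)e^{-yM/b}\le1/2$. The first standard integral then bounds it by $2a$.

*Proof of (6).* Since $\sigma\ge-t$, we have $\sigma e^{-\sigma}\ge-te^t$. Then (B1), (A2) and the third standard integral give $-\dot J_3\le11a$.

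By (A3) and (A5), $u_3$ defines a probability measure. Jensen's inequality for the convex function $f\ln f$, with $f=e^{-\sigma}$, gives

$$-\frac{\dot D_3}{a}=\langle u_3f\ln f\rangle\ge\frac{D_3}a\ln\frac{D_3}a.$$

*Proof of (7).* For $x\le4$ we have $\sigma\ge yM/b>0$. Hence $0<\dot D_3\le a/2$ by (B1). By (A1) and (A7),

$$y\,\partial_xD_3\le\frac a2\left\langle u_3\frac\tau M\right\rangle\le\frac{9a}2.$$

Together with (5), this gives $y\,\partial_xJ_1\le8a$.

Since $1-xpq\ge0$, (A1) and (A2) give

$$\lambda w_3=(1-xpq)\,tw_3+y\,\frac Mt\,tw_3\le4pq\,(1-xpq+yM')=4pq\,\lambda'.$$

Thus $\langle w_3\sigma e^{-\sigma}\rangle\le\langle4pq\,\sigma'e^{-\sigma}\rangle\le1$, which is $\dot J_3\le0$.

*Proof of (8).* The substitution $t=bs$ gives

$$\frac{D_2}b=\frac{3a}2\int_0^1dp\int_0^\infty ds\;u_2(bs)\exp\left[-s(1-xpq)-ys\,\frac{M(bs)}{bs}\right].$$

The integrand is positive. It increases with $b$, because $u_2$ increases and $M/t$ decreases. So $D_2/b$ increases, which is (8).

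*Proof of (12).* By (11), $-\delta\tau e^\tau\le\sigma e^{-\sigma}\le\delta t/2$. The first two bounds follow from (B1), (A7) and $\langle tw_3\rangle\le\pi^2/6$. For the third, (A2) and $e^{-\sigma}\le e^{t/4}$ give

$$J_3\le a\int_0^\infty\frac{dt}t\left[\frac{t^2e^{t/4}}{\sinh^2t}-e^{-t}\right]-a\ln b.$$

The range $t\le1$ contributes less than 2 to the integral, and the range $t\ge1$ less than 10.

### C. The strong-field expansion

Let $4\le y\le b$ and $Z\ge1/2$. By (11),

$$-\min(1,\delta t)\le e^{-\sigma}-1\le\delta\tau e^\tau .$$

Then (A5) and (A7) give $D_3=a[1+O(r)]$. Equations (B1) and (A2) give $\dot J_3=-a[1+O(\delta)]$. Equations (5) and (12) give $\rho=1-a\ln b+O(a)$. On the dispersion curve, (10) now yields

$$-\epsilon\dot J_3=\frac{a^2\,[1+O(r)]}{1-a\ln b},\qquad y-x=O(ay).\tag{C1}$$

To expand $\dot D_3$, write $\lambda=t-\Lambda$, where $\Lambda=x\tau-yM$ and $|\Lambda|\le y\tau$. Then

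$$\left|\lambda e^{-\lambda/b}-te^{-t/b}+\Lambda\right|\le\delta\,te^{-t/b}\,\tau e^\tau+y\tau(1-e^{-t/b})+y\delta\,\tau^2e^\tau.$$

By (A8), the integral of the right side against $u_3$ is $O(\delta(y+\ln b))$. Also $\Lambda=y(\tau-M)-(y-x)\tau$. Hence

$$\frac{2b}{3a}\dot D_3=\int_0^\infty tG'e^{-t/b}dt-y\int_0^\infty h\,dt+O\big(r(y+\ln b)\big),\tag{C2}$$

where $h=\int_0^1u_3(\tau-M)\,dp$.

For the first integral we use the Mellin transform

$$\int_0^\infty t^s\left(-G-\frac1t\right)dt=2^{1-s}(1-s)\Gamma(s)\zeta(s)=-\frac1s+\gamma+1-\ln\pi+O(s),$$

where $\gamma$ is Euler's constant. An integration by parts gives $\int_0^TtG'dt=\ln(T/\pi)+\gamma+o(1)$. Since $tG'-1/t$ decays exponentially,

$$\int_0^\infty tG'e^{-t/b}dt=\ln\frac b\pi+O(1/b).\tag{C3}$$

This term agrees with the known low-frequency expansion [12].

For the second integral, put $S=\sinh t$ and $C=\coth t$. Elementary integration over $p$ gives

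$$\int_0^1\tau w_1\,dp=\frac1{t^2}+\frac3{2t^2S^2}-\frac{3C}{2t^3},\qquad \int_0^1\tau w_3\,dp=\frac1{S^2}\left(\frac{tC}3-\frac Ct+\frac1{t^2}\right),$$

$$\int_0^1Mw_1\,dp=\frac{3C^2}{8t^2}-\frac{3C}{8tS^2}-\frac1{4S^2},\qquad \int_0^1Mw_3\,dp=\frac1{S^2}\left(1+\frac3{2S^2}-\frac{3C}{2t}\right).$$

These combine to

$$h=\frac{15}{16\,t^2S^2}+\frac d{dt}\left[-\frac5{8t}+\frac{3C}{4t^2}+\frac1{16tS^2}+\frac t{6S^2}+\frac{5C}{12}-\frac{C^3}2\right].$$

Since $h$ is regular at $t=0$, its integral is the sum of the finite parts of the two terms. The bracket is odd in $t$, so it has no finite part at the origin, and it tends to $-1/12$ at infinity. The finite part of $\int_0^\infty dt/(t^2S^2)$ is the value at $s=-2$ of the analytic continuation of

$$\int_0^\infty \frac{t^s}{S^2}\,dt=2^{1-s}\Gamma(s+1)\zeta(s),$$

namely $-8\zeta'(-2)=2\zeta(3)/\pi^2$. Therefore

$$\int_0^\infty h\,dt=\frac{15\,\zeta(3)}{8\pi^2}-\frac1{12}=c.$$

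Inserting this value and (C1)–(C3) into (10) gives (14).

## References

[1] H. Pérez Rojas and E. Rodríguez Querts, *Is the photon paramagnetic?*, Phys. Rev. D **79**, 093002 (2009), arXiv:0808.2955.

[2] H. Pérez Rojas and E. Rodríguez Querts, Eur. Phys. J. C **74**, 2899 (2014), arXiv:1312.0564.

[3] S. Villalba-Chávez, Phys. Rev. D **81**, 105019 (2010), arXiv:0910.5149.

[4] J. W. Mielniczuk, D. Lamm, S. Auddy and S. R. Valluri, arXiv:1702.00498, Appendix A. See also S. R. Valluri, F. Chishtie and W. J. Mielniczuk, arXiv:2603.07010.

[5] S. Abbassi, F. A. Chishtie and S. R. Valluri, arXiv:2607.06422.

[6] S. Villalba Chávez and H. Pérez Rojas, arXiv:hep-th/0604059.

[7] I. A. Batalin and A. E. Shabad, Sov. Phys. JETP **33**, 483 (1971).

[8] A. E. Shabad, Ann. Phys. (N.Y.) **90**, 166 (1975).

[9] F. Karbstein, Phys. Rev. D **88**, 085033 (2013), arXiv:1308.6184.

[10] S. L. Adler, Ann. Phys. (N.Y.) **67**, 599 (1971).

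[11] A. E. Shabad and V. V. Usov, Phys. Rev. D **83**, 105006 (2011).

[12] W.-y. Tsai and T. Erber, Phys. Rev. D **12**, 1132 (1975); J. S. Heyl and L. Hernquist, J. Phys. A **30**, 6485 (1997).
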